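# Tensile catenoids and tensile $k$-noids through a winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly stretched membrane edged by cables is a minimal surface bounded by asymptotic arcs of constant curvature. Boutillier, Hauswirth and Rodríguez recently constructed embedded surfaces of this kind, the tensile catenoids and the tensile $k$-noids, by conjugating minimal disks with a free boundary on a sphere. We give a simpler proof of their two theorems. One winding number estimate shows, for both families at once, that the conjugate disk is a graph and lies between its planes of symmetry.

## 1. Introduction

The membrane roofs of Frei Otto and the Stuttgart Institute for Lightweight Structures were designed with soap films hung from threads. Equilibrium dictates the shape of such a model. The film is minimal, and since it pulls on the thread tangentially and with constant force, the thread is an asymptotic line of constant curvature. Asymptotic lines also suit gridshells, because beams that follow them can be bent from straight strips.

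We refer to Boutillier, Hauswirth and Rodríguez [BHR] for this background. They found two families of embedded minimal surfaces bounded only by threads, and the purpose of this note is to reprove their results.

We say that two boundary arcs form a *cusp* if they leave their common endpoint in the same direction and the intrinsic angle there is zero. The last condition means that the intrinsic disk of radius $t$ about that point has area $o(t^2)$.

**Theorem 1.1.** *Let $m\ge3$. There is a continuous family $\Sigma_\rho$, $0<\rho<2m\cos\frac\pi m$, of pairwise non-congruent embedded minimal annuli (tensile catenoids) with the following properties.*

1. *Each boundary component consists of $m$ asymptotic arcs of curvature $1$, and consecutive arcs form a cusp.*
2. *$\Sigma_\rho$ is symmetric in a horizontal plane, which cuts it into two vertical graphs along a neck of length $\rho$. It is also symmetric in $m$ vertical planes, consecutive ones making an angle $\pi/m$.*
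3. *As $\rho\to0$, $\Sigma_\rho$ converges to a doubly covered piece of the horizontal plane. As $\rho\to2m\cos\frac\pi m$, it converges to a union of $m$ minimal disks, consecutive ones sharing one boundary point.*

Continuity and convergence refer to uniform convergence of parametrizations of a fundamental piece.

**Theorem 1.2.** *Let $k\ge3$. There is an embedded minimal surface (a tensile $k$-noid) homeomorphic to a sphere minus $k$ disks, each of whose boundary components consists of four asymptotic arcs of curvature $1$, consecutive ones forming a cusp. It is symmetric in a horizontal plane, which cuts it into two vertical graphs, and in $k$ vertical planes, consecutive ones making an angle $\pi/k$.*

From [BHR] we take the Plateau-conjugate scheme, the two boundary contours, and the idea of proving uniqueness by rotation. We use none of the lemmas of that paper. Its main difficulty is embeddedness: the disk to be conjugated projects onto a non-convex domain, so Krust's theorem [K] does not apply. The authors show that the disk is a graph in three directions, deduce that its Gauss map is monotone along each edge, and then follow the concavity of the projected conjugate boundary, separately for each family.

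Lemma 3.2 replaces these steps. It rests on the fact that the tangent vector of the thread is the position vector of the free boundary. Consequently, replacing the free boundary by two radii of the sphere can only increase certain winding numbers, and the resulting polygon does have a convex projection.

The count is in the tradition of Radó's argument for convex projections [DHS], and closing a boundary by radial segments recalls the cones of [EWW]. The passage from univalent holomorphic functions to injective harmonic maps is due to Clunie and Sheil-Small [CS] and Hernández and Martín [HM]. See [AF] for other extensions of Krust's theorem along these lines.

## 2. Preliminaries

### 2.1. The thread problem

The thread problem asks for a surface of least area when part of its boundary is movable and has prescribed length. Alt [A] proved an existence theorem, which does not give embeddedness. Conjugation turns threads into free boundaries on spheres [DHT, Chapter 5]. We use this correspondence in the opposite direction, and check it in Corollary 3.3.

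### 2.2. Conjugate minimal surfaces

Let $D$ be the open unit disk. A *minimal disk* is a nonconstant, harmonic, weakly conformal map $X:D\to\mathbb R^3$. Its harmonic conjugate $X^*$ is a minimal disk inducing the same metric. For $e\in\mathbb R^3$, the function
$$F_e=f_e+ig_e=\langle X,e\rangle+i\langle X^*,e\rangle$$
is holomorphic. Summing over an orthonormal basis, $\sum (F_e')^2=0$, and the area element is $\frac12\sum|F_e'|^2$. If $\tau$ and $n$ are the counterclockwise tangent and the outer normal of $\partial D$, then
$$X^*_\tau=X_n,\qquad X^*_n=-X_\tau \tag{2.1}$$
wherever $X$ is smooth up to the boundary. We use three classical facts [DHS, Chapter 4].

**(F1)** *Schwarz reflection.* If $X$ maps an open boundary arc continuously into a line of direction $v$, then $X$ extends across the arc by the half-turn about that line. The function $g_v$ is constant on the arc, and $X^*$ extends by reflection in a plane orthogonal to $v$. In particular, $X$ is constant on no boundary arc.

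**(F2)** *Rectifiable boundary.* If $X$ is continuous on $\overline D$ and $X|_{\partial D}$ has finite length $L$, then the area is at most $L^2/4\pi$ and each $F_e'$ lies in the Hardy space $H^1$. Hence $X^*$ is continuous on $\overline D$, the boundary curves of $X$ and $X^*$ have the same arclength element $ds$, and Green's formula
$$\int_D\nabla f_e\cdot\nabla\varphi=\int_{\partial D}\varphi\,dg_e$$
holds for $\varphi\in W^{1,2}(D)\cap C^0(\overline D)$.

**(F3)** *Courant–Lebesgue lemma.* Given $\varepsilon>0$ and an area bound, every sufficiently small $\delta$ has the following property. About each point of $\partial D$, for a positive-measure set of radii in $(\delta,\sqrt\delta)$, the circular crosscut of $D$ has length less than $\varepsilon$ in the induced metric.

### 2.3. The partially free boundary problem

Fix points $a_1,a_3,a_4\in\partial D$ in counterclockwise order. Let $C$ be the closed arc from $a_1$ to $a_4$ through $a_3$, and let $I=\partial D\setminus C$. We write $\mathbb B$ for the closed unit ball and $\mathbb S^2$ for its boundary.

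**Theorem 2.1** (Courant [C]; [DHS, §4.6]). *Let $S\subset\mathbb R^3$ be closed, and let $\Gamma$ be a rectifiable Jordan arc meeting $S$ exactly in its two endpoints. Consider the maps in $W^{1,2}(D,\mathbb R^3)$ whose trace sends $C$ continuously and monotonically onto $\Gamma$ and almost every point of $I$ into $S$. If this class is nonempty, it contains a minimizer of the Dirichlet integral. The minimizer is a minimal disk, continuous at the interior points of $C$.*

**Theorem 2.2** ([L], [GHN]; [DHT, §§2.6–2.8]). *Let $X$ be a minimal disk of finite area that maps an open boundary arc continuously into $\mathbb S^2$. Suppose that the Dirichlet integral is stationary under variations that keep this arc on $\mathbb S^2$ and fix a neighbourhood of the rest of the boundary. Then $X$ extends analytically across the arc, and $X_n$ is parallel to $X$ there.*

## 3. Construction of the surfaces

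Put $\alpha=\pi/m$ or $\alpha=\pi/k$, and
$$u=(\cos\alpha,\sin\alpha,0),\qquad w=(\sin\alpha,-\cos\alpha,0).$$
For the catenoids, let $0\le h\le\cos\alpha$ and $r=\sqrt{1-h^2}$. For the $k$-noid, let $r=1$. The contours of [BHR] are $\Gamma=\ell_1\cup\ell_2\cup\ell_3$, where $\ell_i=[p_i,p_{i+1}]$ has direction $v_i$:

| | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $v_1,v_2,v_3$ |
|---|---|---|---|---|---|
| catenoid | $e_2$ | $r\csc\alpha\,e_2$ | $p_2+he_3$ | $ru+he_3$ | $e_2,\ e_3,\ w$ |
| $k$-noid | $-e_3$ | $\csc\alpha\,e_2-e_3$ | $u-e_3$ | $u$ | $e_2,\ w,\ e_3$ |

The segment $\ell_2$ is a point when $h=0$, and $\ell_1$ is a point when $h=\cos\alpha$. In every case $\Gamma\cap\mathbb B=\{p_1,p_4\}$.

Let $O$ be the origin, let $P$ be the closed polygon $Op_1p_2p_3p_4$, and let $K$ be its convex hull. Write $\operatorname{pr}$ for the vertical projection onto $\{z=0\}$. We need two properties of $P$.

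**(P1)** The map $\operatorname{pr}$ sends $P$ monotonically onto the boundary of the right triangle $T$ with vertices $O$, $r\csc\alpha\,e_2$, $ru$. The set $K$ lies in a right prism over $T$ whose bases contain $O$ and the horizontal segments of $\Gamma$. In particular, $K$ lies in a coordinate octant, and no $\langle\cdot,v_i\rangle$ changes sign on $K$.

Call $e\ne0$ *simple* if $P$ splits into two arcs on each of which $\langle\cdot,e\rangle$ is monotone.

**(P2)** Nonzero horizontal vectors, the $v_i$, and the nonzero points of $K$ are simple. Moreover, $\langle\cdot,v_i\rangle$ increases only along $\ell_i$ and, if $i=1$, possibly along $[O,p_1]$.

For horizontal vectors this follows from (P1). For the others, the weak signs of the derivative of $\langle\cdot,e\rangle$ along $[O,p_1],\ell_1,\ell_2,\ell_3,[p_4,O]$ are:

| | $e=v_1$ | $e=v_2$ | $e=v_3$ | $e\in K$ |
|---|---|---|---|---|
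| catenoid | $+,+,0,-,-$ | $0,0,+,0,-$ | $-,-,0,+,0$ | $+,+,+,-,-$ |
| $k$-noid | $0,+,-,0,-$ | $0,-,+,0,0$ | $-,0,0,+,0$ | $+,+,-,-,-$ |

A *solution* is a minimal disk $X$, continuous on $\overline D$ and with boundary of finite length, such that:

- **(S1)** $X(\overline D)\subset K$, and $X$ maps $C$ monotonically onto $\Gamma$ with $X(a_j)=p_j$ for $j=1,3,4$;
- **(S2)** on $I$ we have $|X|=1$ and $dX^*=-X\,ds$.

By (F1), $X|_C$ is injective. Let $C_i=[a_i,a_{i+1}]$ be the arc mapped onto $\ell_i$, and write $g_i=g_{v_i}$. Since the $v_i$ are independent, we can translate $X^*$ so that $g_i=0$ on $C_i$ for $i=1,2,3$.

One of the vectors $b=(1,1,\pm1)$ satisfies $\langle x,b\rangle\ge|x|$ on $K$. Pairing (S2) with $b$ gives, for every arc $[a,a']\subset I$,
$$\operatorname{length}X|_{[a,a']}\le\sqrt3\,|X^*(a)-X^*(a')|. \tag{3.1}$$

**Proposition 3.1.** *A solution exists. Every solution is analytic across $I$, where $X_n=-\lambda X$ with $\lambda\ge0$.*

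*Proof.* The second assertion follows from Theorem 2.2, since (S2) and Green's formula give stationarity.

For existence, apply Theorem 2.1 with the solid ball $S=\mathbb B$. The class is nonempty, because $\Gamma$ and the chord $[p_4,p_1]$ bound a Lipschitz disk. Normalize the minimizer $X$ by an automorphism of $D$ so that $X(a_3)=p_3$. By strict convexity, $X$ is the only minimizer with its values on $C$.

Let $Q$ be either $K$ or a closed ball centred at a point of $\mathbb B$. The nearest-point projection onto $Q$ is $1$-Lipschitz and maps $\mathbb B$ into itself. Let $U$ be $D$ or a piece cut off by a crosscut, and suppose $X(\partial U\setminus I)\subset Q$. Projecting $X|_U$ onto $Q$ gives another minimizer with the same values on $C$, so $X(U)\subset Q$. Taking $Q=K$ gives (S1). Taking small balls and the crosscuts of (F3) gives continuity at every point of $\overline I$.

If $|X|<1$ on an arc of $I$, then $X_n=0$ there. Conformality gives $X_\tau=0$ as well, so $X$ would be constant. Thus $|X|=1$ on $I$, and Theorem 2.2 gives $X_n=-\lambda X$. The variations $(1-t\varphi)X$, with $t,\varphi\ge0$ and $\varphi=0$ near $C$, show that $\lambda\ge0$. By (2.1), this is (S2).

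Finally, cut off $a_1,\dots,a_4$ by short crosscuts. The ends of the remaining part of $I$ are joined, along $C$ and the crosscuts, by a path of length at most $|\Gamma|+4\varepsilon$. So (3.1) bounds the length of $X|_I$ by $\sqrt3\,|\Gamma|$. ∎

Until §3.1, $X$ is a solution, and $h>0$ in the catenoid case. No $F_e$ with $e\neq0$ is constant: otherwise (S2) would give $f_e=0$, and $K$ would be planar. In particular, $X(D)$ lies in the interior of $K$.

The next lemma is the main step.

**Lemma 3.2.** *If $e$ is simple, then $F_e$ is injective in $D$. Moreover, $g_i>0$ in $D$ for $i=1,2,3$.*

*Proof.* Write $F_e=f+ig$. Form a loop $\gamma$ from the curve $F_e|_C$ followed by three segments:
$$F_e(a_4)\to ig(a_4)\to ig(a_1)\to F_e(a_1).$$
The real part of $\gamma$ is the function $\langle\cdot,e\rangle$ along $P$, with a pause at $O$.

Take $\zeta=c+id\notin F_e(\partial D)$ such that $c$ is not the value of $\langle\cdot,e\rangle$ at a vertex of $P$, and $d$ is a regular value of $g|_I$ different from $g(a_1)$ and $g(a_4)$. Almost every $\zeta$ qualifies, and $c\neq0$.

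Consider the horizontal ray from $\zeta$ pointing away from the imaginary axis. The three segments miss it. On $I$ we have $dg=-f\,ds$, so $F_e|_I$ moves down in the right half-plane and up in the left half-plane. It therefore crosses the ray only clockwise about $\zeta$. By the argument principle,
$$\#\{a\in D:F_e(a)=\zeta\}=\operatorname{wind}(F_e|_{\partial D},\zeta)\le\operatorname{wind}(\gamma,\zeta).$$

Since $e$ is simple, $\gamma$ either misses the vertical line through $\zeta$ or crosses it exactly twice, once to the right and once to the left. Hence $\operatorname{wind}(\gamma,\zeta)\le1$, with equality only if the rightward crossing lies below $\zeta$.

If $e=v_i$, then by (P2) the rightward crossing lies on $F_e(C_i)$ or, when $i=1$, possibly on the last segment. Both are contained in the real axis, so equality forces $d>0$.

Both assertions follow, because $F_e$ is an open map. ∎

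**Corollary 3.3.**

1. *The maps $\operatorname{pr}X$ and $\operatorname{pr}X^*$ are injective in $D$.*
2. *$|X|>1$ in $D$.*
3. *There are no branch points in $D\cup I$, and $X^*|_I$ is an asymptotic line of curvature $1$.*

*Proof.* (1) If $\operatorname{pr}X^*(a)=\operatorname{pr}X^*(a')$, choose a horizontal $e\ne0$ orthogonal to $X(a)-X(a')$. Then $F_e(a)=F_e(a')$, so $a=a'$. The same argument applies to $X$.

(2) At an interior minimum $a$ of $|X|$, the simple vector $e=X(a)$ would satisfy $F_e'(a)=0$, contradicting injectivity. Since $|X|\ge1$ on $\partial D$, the claim follows.

(3) An injective $F_e$ has no critical point in $D$. At a zero on $I$, the analytic function $\lambda\ge0$ would vanish to order at least two. So would $F_e'$, because $|X_\tau|=|X_n|=\lambda$. Then $F_e$ would not be injective on either side of $I$ near that point. Hence $\lambda>0$.

The curve $X^*|_I$ has unit tangent $-X$, so its curvature vector is $-X_\tau/\lambda=X_n^*/\lambda$. This is a unit vector tangent to the surface. ∎

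To extend these conclusions to the boundary, we only need Hopf's lemma.

**Lemma 3.4.** *Let $e\ne0$. If $\langle\cdot,e\rangle$ attains its minimum over $K$ along $\ell_j$, then $g_e$ is strictly decreasing on $C_j$. If it attains this minimum at $O$, then $f_e>0$ on $I$ and $g_e$ is strictly decreasing on $\overline I$.*

*Proof.* In the first case, Hopf's lemma gives $\partial_\tau g_e=\partial_nf_e<0$. In the second, a zero of $f_e$ on $I$ would be a minimum with $\partial_nf_e=-\lambda f_e=0$, which Hopf's lemma forbids. Hence $dg_e=-f_e\,ds<0$. ∎

**Proposition 3.5.** *We have $g_i>0$ on $\overline D\setminus C_i$, and $\operatorname{pr}X^*$ is injective on $\overline D$.*

*Proof.* Call $C_1,C_2,C_3,\overline I$ the *sides*. Lemma 3.4 and (P1) give the following.

- Every $g_i$ is strictly monotone on $\overline I$.
- A horizontal $\ell_j$ lies in a base and in a lateral face of the prism. So on $C_j$ the function $g_{e_3}$ is strictly monotone, and $\operatorname{pr}X^*$ moves strictly monotonically along a line orthogonal to $v_j$.
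- On the side corresponding to the vertical segment, $g_w$ is strictly monotone. So is $g_{e_2}$ in the catenoid case.

Thus $g_i$ is strictly monotone on every side other than $C_i$, except possibly $g_1$ on $C_3$ for the $k$-noid. Since $g_i\ge0$ vanishes on $C_i$, it is positive on the rest of the two adjacent sides, and then on the opposite side. In the exceptional case we have $\partial_ng_1=-\partial_\tau f_{e_2}=0$ on $C_3$, and Hopf's lemma excludes a zero there. This proves the first assertion.

The map $\operatorname{pr}X^*$ is injective in $D$, hence open there. So no boundary point has the same image as an interior point. If $\ell_j$ is horizontal, then $\operatorname{pr}X^*$ is injective on $C_j$, and $g_j$ distinguishes $C_j$ from all other points.

It remains to consider $I$ and the side of the vertical segment. That segment and $O$ lie in a common lateral face of the prism; let $e$ be its inner normal. By Lemma 3.4, $g_e$ is strictly decreasing along $\overline I\cup C_1\cup C_2$ for the catenoid, and along $C_3\cup\overline I$ for the $k$-noid. ∎

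Let $G$ be the group generated by the reflections in the three planes $v_i^\perp$, and put
$$\Sigma=G\cdot X^*(\overline D).$$
The region $\{x:\langle x,v_i\rangle\ge0,\ i=1,2,3\}$ is the upper half of a wedge of angle $\alpha$ about the $z$-axis, and is a fundamental chamber for $G$. By Proposition 3.5, $X^*$ embeds $\overline D$ in this chamber and meets the $i$-th wall exactly along $C_i$. Therefore *$\Sigma$ is homeomorphic to the space obtained by gluing copies of $\overline D$, indexed by $G$, along the $C_i$, and both halves $\Sigma\cap\{\pm z\ge0\}$ are vertical graphs.*

Away from the copies of $a_1$ and $a_4$, the glued map is conformal and harmonic. This follows from (F1) along the seams, and from the removable singularity theorem at their corners. It has no branch point on a seam. Indeed, the signed distance to the corresponding mirror is harmonic and positive on one side of the seam, so Hopf's lemma applies.

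We now examine $a_1$ and $a_4$.

**Lemma 3.6.** *Suppose that $\ell_i$ is tangent to $\mathbb S^2$ at its endpoint $p=X(a)$. Then the thread $X^*|_I$ and its mirror image in $v_i^\perp$ form a cusp at $X^*(a)$.*

*Proof.* The hypothesis holds for $p_4$, for $p_1$ in the $k$-noid case, and for $p_1$ when $h=\cos\alpha$. In each case $\langle\cdot,p\rangle\le1$ on $K$, and $\langle\cdot,v_i\rangle$ vanishes on $\Gamma$ only at $p$.

The unit tangent of the thread tends to $-p\in v_i^\perp$. So the two arcs leave $X^*(a)$ in the same direction.

Let $U_t\subset D$ be the intrinsic disk of radius $t$ about $a$. As $\sum(F_e')^2=0$, the area element is at most $|F_p'|^2+|F_{v_i}'|^2$. We estimate the two terms.

On $U_t$ we have $|X-p|<t$ and $|X|\ge1$, so $1-t^2/2<f_p\le1$. Also $|g_p-g_p(a)|<t$. Since $F_p$ is injective, $\int_{U_t}|F_p'|^2\le t^3$.

Next, let $f=\pm f_{v_i}$, with the sign chosen so that $f\geq0$. Then $f<t$ on $U_t$. For small $t$, the function $(t-f)_+$ vanishes on $C\setminus C_i$, while $dg_i=0$ on $C_i$. Green's formula and (S2) give
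$$\int_{U_t}|F_{v_i}'|^2\le\int_{\{f<t\}}|\nabla f|^2=\int_I f\,(t-f)_+\,ds\le t^2\int_{I\cap\{f<t\}}ds.$$
This is $o(t^2)$, because $f>0$ on $I$ and $I$ has finite length. ∎

### 3.1. The tensile catenoids

We first show that the solutions form a continuous family. The rotation argument below is the one used in [BHR].

**Lemma 3.7.** *For each $h\in[0,\cos\alpha]$ the solution $X_h$ is unique.*

*Proof.* If $h=0$, a solution is a holomorphic or antiholomorphic planar map whose boundary winds once around the Jordan domain $\Omega=\operatorname{int}K\setminus\mathbb B$, the interior being taken in the plane. It is therefore the conformal map onto $\Omega$ determined by the normalization in (S1).

Let $h>0$, let $M,M'$ be the images of two solutions, and let $R_\theta$ be the rotation about the $z$-axis. Clearly $R_\pi M\cap M'=\emptyset$. Suppose that $R_\theta M$ meets $M'$ for some $\theta\in(0,\pi)$, and take the largest such $\theta$.

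Each point of $\Gamma$ is the only point of $K$ on its orbit under rotation. Indeed, $\Gamma$ lies in the three edges of $K$ on which $z=0$, $z=h$, or the distance to the axis is maximal. So no common point lies on $\Gamma$ or $R_\theta\Gamma$. By Corollary 3.3, each common point is interior to both surfaces or lies on both free boundaries.

The surfaces cannot cross at such a point, since a crossing would persist for larger $\theta$. Hence they coincide near it, by the maximum principle or, as both are orthogonal to $\mathbb S^2$, by its boundary version. The common points thus form a nonempty open and closed subset of $M'$ missing $\Gamma$, which is impossible. Exchanging $M$ and $M'$, we get $R_\theta M\cap M'=\emptyset$ whenever $R_\theta\ne\mathrm{id}$.

For any solution, the map $(|\operatorname{pr}X|,f_{e_3})$ sends $\overline D$ into the region
$$\{(\varrho,z):0\le z\le h,\ \sqrt{1-z^2}\le\varrho\le r\csc\alpha\},$$
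and sends $\partial D$ once around its boundary. It is therefore onto. So $M$ and $M'$ meet the same orbits, and $M=M'$. By Corollary 3.3, the two solutions then differ by a conformal or anticonformal automorphism of $D$. It fixes $a_1,a_3,a_4$, so it is the identity. ∎

**Lemma 3.8.** *The maps $X_h$ and $X_h^*$ depend continuously on $h\in[0,\cos\alpha]$, uniformly on $\overline D$.*

*Proof.* By (3.1) and (F2), boundary lengths and areas are bounded independently of $h$. Take a crosscut of length less than $\varepsilon$, as in (F3), with $\delta$ so small that it cuts off at most one of $a_1,a_3,a_4$.

The part of $C$ that it cuts off is mapped onto a subarc of $\Gamma$. Either the endpoints of this subarc are $\varepsilon$-close, or it runs from $p_1$ or $p_4$ to a point $\varepsilon$-close to $\mathbb S^2$ without passing $p_3$. In both cases its length is $O(\sqrt\varepsilon)$, uniformly in $h$. By (3.1), the same bound holds for the part of $I$ that is cut off. Thus the boundary values of $X_h$ and $X_h^*$ are equicontinuous.

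If $h_j\to h$, the maximum principle now gives a subsequence along which both maps converge uniformly on $\overline D$. The limit satisfies (S1) and has boundary of finite length. On $I$ it satisfies $|X|=1$ and $dX^*=-X\,d\mu$, where $\mu\ge0$ is a weak limit of the arclength measures. Taking norms gives $d\mu=ds$. So the limit is a solution, and it equals $X_h$ by Lemma 3.7. ∎

*Proof of Theorem 1.1.* Let $0<h<\cos\alpha$, and let $\Sigma$ be built from $X_h$. Gluing $2m$ copies of $\overline D$ cyclically along the opposite sides $C_1$ and $C_3$ gives an annulus. Doubling it along the copies of $C_2$ gives the annulus $\Sigma$. Each boundary component contains $2m$ copies of the thread. They form cusps at the copies of $a_4$, by Lemma 3.6.

At the copies of $a_1$ the threads join smoothly. To see this, identify a neighbourhood of $a_1$ with a quarter disk and reflect $X$ across $C_1$. The half-turn about the $y$-axis preserves $\mathbb S^2$, so the doubled map satisfies (S2) along the whole diameter and is analytic there by Theorem 2.2. The doubled function $F_{e_2}$ is still injective, since $g_1>0$ in $D$. Hence the proof of Corollary 3.3(3) applies at $a_1$ too.

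Thus $\Sigma$ is an embedded minimal annulus satisfying (1) and (2). Its neck consists of $2m$ copies of $X^*(C_2)$, so it has length $\rho=2mh$. The plane of the neck lies midway between the two horizontal polygons of cusps. So $\rho$ is invariant under congruence, and the annuli are pairwise non-congruent.

By Lemma 3.8, the family is continuous and its limits are the sets $\Sigma$ for $h=0$ and $h=\cos\alpha$.

For $h=0$, the piece $X^*(\overline D)$ is a copy of $\overline\Omega$ in $\{z=0\}$, turned through a right angle. The limit is a planar region bounded by $m$ unit circular arcs, covered twice.

For $h=\cos\alpha$, the side $C_1$ is the point $a_1$. The four copies of $\overline D$ around $a_3$ form an embedded minimal disk bounded by four threads. By Proposition 3.5, this disk lies in a wedge of angle $2\alpha$ and meets each face of the wedge only at a copy of $X^*(a_1)$, which is off the axis. The limit therefore consists of $m$ such disks, consecutive ones sharing one boundary point. ∎

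### 3.2. The tensile $k$-noids

*Proof of Theorem 1.2.* Let $\Sigma$ be built from a solution for the second contour. The sides $C_1$ and $C_2$ are now adjacent, and the $2k$ copies of $\overline D$ around $a_2$ form a disk, the upper half of $\Sigma$. Its boundary alternates between $k$ arcs in $\{z=0\}$, each made of two copies of $X^*(C_3)$, and $k$ pairs of threads.

Doubling along these $k$ arcs gives a sphere minus $k$ disks, with four threads on each boundary component. They are asymptotic arcs of curvature $1$ by Corollary 3.3. They form cusps by Lemma 3.6, since $\Gamma$ is tangent to $\mathbb S^2$ at both ends. Embeddedness, the symmetries and the graph property were established after Proposition 3.5. ∎
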